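\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Onsager symmetry and anomalies of infinite order]{A lattice chiral anomaly of infinite order\\ for spin chains with Onsager symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the $N$-state clock chain with $N\geq2$, all finite range Hamiltonians that commute with the two $U(1)$ charges generating the Onsager algebra are determined. First, it is shown that no symmetric interaction can couple the chain to another spin system, whatever the charges of that system. Second, the symmetric Hamiltonians of the chain itself are shown to be the linear combinations of a single commuting hierarchy. Third, it is deduced that no number of copies of the chain, with any ancillas, admits a symmetric Hamiltonian with a gapped ground state. Hence a unitary, internal and locality preserving symmetry on finite dimensional sites can have an anomaly of infinite order in the sense of Lew-Smith, Pace and Shao, whose example requires a CPT symmetry. Finally, for $N=2$ the results are extended to interactions with power law decay.
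\end{abstract}

\maketitle

{\small MSC: 81R12; 81T50; 82B20; 17B65.}

{\small {\bf Keywords}: Onsager algebra; Dolan--Grady relations; Chiral anomaly; Clock chains; Boost operator; Spectral gap}

\section{Introduction}

How much of the chiral anomaly can be kept on a lattice is an old problem of mathematical physics. For free fermions, the basic obstruction is the theorem of Nielsen and Ninomiya \cite{NN}. For interacting chains with finite dimensional sites, Kapustin and Sopenko attached an index in $H^3(G,U(1))$ to a locality preserving action of a group $G$, and showed that the anomalies of compact connected Lie groups cannot occur \cite{KS}. Liu proved that this index takes its values in a torsion coefficient group fixed by the dimension of the sites \cite{Liu}. In the continuum, on the other hand, the chiral anomaly has infinite order: it persists for any number of copies of the system.\vspace{1mm}

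One way around these obstructions is to let the two chiral charges fail to commute. Von Gehlen and Rittenberg \cite{GR} found two operators $A,B$ on the $N$-state clock chain that obey the Dolan--Grady relations \cite{DG}, and therefore generate the Onsager algebra \cite{Ons,Dav}. Each of them generates a $U(1)$ group. Vernier, O'Brien and Fendley constructed a nearest neighbour Hamiltonian that commutes with both \cite{VOF}. For $N=2$, Chatterjee, Pace and Shao identified the fermionic versions of $A,B$ with the vector and axial charges of a massless Dirac fermion. They also showed that all symmetric local Hamiltonians are free and gapless \cite{CPS}. On the qubit chain, the same charges become the momentum and winding charges of the compact boson \cite{PCS}. For general $N$, Ando and Ohmori explained why the symmetry enforces gaplessness on a single chain \cite{AO}.\vspace{1mm}

Lew-Smith, Pace and Shao recently studied the order of this lattice anomaly, that is, the least number of copies which admits a symmetric local Hamiltonian with a unique gapped ground state \cite{LPS}. For the fermionic chain they found that the order is two. They obtained an infinite order by adding a CPT symmetry, which is antiunitary and does not preserve locality. They also tested the effect of ancillas on examples, noting that a systematic treatment is out of reach without a classification of the admissible ancillas. To our knowledge, two questions have remained open.\vspace{1mm}

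(i) Can a lattice chiral symmetry on finite dimensional sites have an anomaly of infinite order if it is unitary, internal and locality preserving? Can such an anomaly survive all ancillas?\vspace{1mm}

(ii) Which local Hamiltonians have the Onsager symmetry of the clock chain? For $N\geq3$ the chain is not free, and only the self-dual nearest neighbour case has been classified \cite{VOF}. In particular, can a symmetric perturbation destroy integrability?\vspace{1mm}

Both questions are answered here, for every $N\geq2$. We place the chain next to an arbitrary spin system carrying two arbitrary local charges $A',B'$. We show that every finite range Hamiltonian commuting with $A+A'$ and $B+B'$ has the form
\begin{equation}\label{main}
H=\sum_{n=1}^{n_0}t_nH_n+H',\qquad t_n\in\mathbb R .
\end{equation}
Here $H'$ does not act on the chain, $H_1$ is the Hamiltonian of \cite{VOF}, and the $H_n$ are translation invariant, self-dual and mutually commuting. Thus Onsager symmetry forces integrability. This is the first main result (Theorem \ref{thmclass}). The second one is that no such $H$ has a gapped ground state (Theorem \ref{thmgap}). Taking for the other system further copies of the chain, together with any ancillas, one obtains a positive answer to (i). For qubits, this remains true for interactions of infinite range with a mild decay (Theorem \ref{thmlong}).\vspace{1mm}

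The anomaly is understood throughout as in \cite{LPS}, namely as an obstruction to symmetric gapped {\it Hamiltonians}. It is not the index of \cite{KS,Liu}, and we do not claim that invariant gapped {\it states} are excluded for every number of copies. In fact the two notions differ (Remark \ref{remstate}).\vspace{1mm}

Several of our tools are borrowed. The analysis of the longest terms of a conserved quantity goes back to \cite{GM,Shi}. Boost operators were introduced in \cite{Tet,SW}. See \cite{Miao} for their use with Onsager symmetry, and \cite{Hok} for a general theorem on the hierarchies they generate. The existence of higher charges for $H_1$ is known from its relation with the higher spin XXZ chain \cite{VOF}. Our gap estimate is a twist argument in the style of \cite{LSM,AL}, based on the charge pump studied in \cite{JTVP}. The new points are the completeness of the hierarchy and the absence of any symmetric coupling to another system. The latter is what turns a statement about one chain into a statement about all numbers of copies.\vspace{1mm}

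Section 2 introduces the charges, a boost operator and the notion of order. In Section 3, symmetric couplings are ruled out. The classification (\ref{main}) is obtained in Section 4, and the order of the anomaly in Section 5. Section 6 deals with the special case $N=2$, and some remaining problems are listed in Section 7.

\subsection{Notations}
We fix $N\geq 2$ and put $\omega=e^{2\pi i/N}$ and $c_k=(1-\omega^{-k})^{-1}$ for $k\not\equiv0 \bmod N$. Each site $j\in\Z$ of the chain carries $\C^N$, with unitaries $\sigma_j,\tau_j$ such that
\[
\sigma_j^N=\tau_j^N=1,\qquad \sigma_j\tau_j=\omega\,\tau_j\sigma_j .
\]
The chain is part of a countable metric space $\Lambda$, whose metric restricts to the usual one on $\Z$ and whose balls of any given radius have bounded cardinality. The sites of $\Lambda\setminus\Z$ carry finite dimensional Hilbert spaces and form the {\it environment}, which may be empty.

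An operator is {\it local} if it has finite support. The algebras of local operators of the chain and of the environment are $\cA$ and $\cE$. We write $\tr$ for the normalized trace, $\tr_\Z$ for the normalized partial trace over the chain, and $\cA_0$ for the traceless part of $\cA$.

A {\it formal sum} $K=\sum_X\Phi_X$ has one term $\Phi_X$ supported in each finite set $X\subset\Lambda$. It has {\it finite range} if $\Phi_X=0$ for $\diam X>R$, for some $R$. It then acts on local operators by $[K,O]=\sum_X[\Phi_X,O]$. Two formal sums with the same action are identified, so additive constants are ignored. Finite range formal sums form a Lie algebra. A {\it finite range Hamiltonian} is such a sum whose terms are Hermitian and uniformly bounded. Translation invariance is never assumed.

\section{The Onsager algebra and the clock chain}
In this Section we recall the two charges, construct a boost operator from one local identity, and define the order of the anomaly.

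\subsection{The two charges}
Put $h_{2j}=\tau_j$ and $h_{2j+1}=\sigma_j^{-1}\sigma_{j+1}$. Then
\begin{equation}\label{hrel}
h_x^N=1,\qquad h_xh_{x+1}=\omega\,h_{x+1}h_x,\qquad [h_x,h_y]=0\quad\mbox{for } |x-y|\geq2 .
\end{equation}

\begin{defn}[See \cite{GR,VOF}]
The charges of the clock chain are
\[
A=\sum_{x\ \mathrm{even}}q_x,\qquad B=\sum_{x\ \mathrm{odd}}q_x,\qquad\mbox{where}\quad q_x=\sum_{k=1}^{N-1}c_kh_x^k .
\]
\end{defn}

On the eigenspace $h_x=\omega^a$ with $0\leq a<N$, the operator $q_x$ equals $\frac{N-1}2-a$. Indeed $\sum_kc_k=\frac{N-1}2$, and $\sum_kc_k\omega^{ka}(\omega^k-1)=-1$ for $0\leq a\leq N-2$. In particular,
\begin{equation}\label{expq}
e^{2\pi iq_x/N}=e^{i\pi(N-1)/N}h_x^{-1}.
\end{equation}
Below, $C$ stands for either $A$ or $B$. Its terms commute with each other, so $O\mapsto e^{itC}Oe^{-itC}$ is a $2\pi$-periodic group of automorphisms of $\cA$ that enlarges supports by at most one site on each side. The symmetry is therefore unitary and locality preserving. Define the anti-Hermitian operators
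\[
g_x=[q_x,q_{x+1}],\qquad \phi_x=\sum_{k=1}^{N-1}(2k-N)c_kh_x^k,\qquad \eta_x=g_{x-1}+g_x+\phi_x .
\]
The next lemma is a local form of a computation in \cite{VOF}.

\begin{lem}\label{lemeta}
The operator $\eta_x$ commutes with $q_{x-1}+q_{x+1}$.
\end{lem}
\begin{proof}
Let $1\leq k<N$. By (\ref{hrel}), $h_x^k$ changes the eigenvalue of $q_{x-1}$ by some $u\in\{-k,N-k\}$, and that of $q_{x+1}$ by some $v\in\{k,k-N\}$. Since $\eta_x=[q_{x-1}-q_{x+1},q_x]+\phi_x$, the corresponding component of $h_x^k$ appears in $\eta_x$ with coefficient $c_k(u-v+2k-N)$. If $u+v\neq0$, then $(u,v)$ is $(N-k,k)$ or $(-k,k-N)$. In both cases this coefficient is zero.
\end{proof}

The proof also shows that $u+v\in\{0,\pm N\}$. Thus each charge acts in a block tridiagonal way on the eigenspaces of the other. This is the content of the Dolan--Grady relations
\[
[A,[A,[A,B]]]=N^2[A,B],\qquad [B,[B,[B,A]]]=N^2[B,A].
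\]

\begin{prop}\label{propboost}
Define the finite range formal sums
\[
K_1=\sum_x(g_x+\phi_x),\qquad D=\sum_x\Big(\big(x+\tfrac12\big)g_x+x\,\phi_x\Big).
\]
Then $K_1$ commutes with $A$ and $B$. If a finite range formal sum $K$ commutes with $A$ and $B$, so does $[D,K]$.
\end{prop}
\begin{proof}
For odd $x$ one has $g_{x-1}-g_x=[A,q_x]$. Grouping the terms around the odd indices gives
\[
K_1=\sum_{x\ \mathrm{odd}}\eta_x+\sum_{x\ \mathrm{even}}\phi_x,\qquad
D=\sum_{x\ \mathrm{odd}}x\,\eta_x+\sum_{x\ \mathrm{even}}x\,\phi_x-\tfrac12[A,B].
\]
By Lemma \ref{lemeta}, each $\eta_x$ and each $\phi_x$ written here commutes with $A$. The same argument applies with the parities exchanged. Hence $[A,K_1]=[B,K_1]=0$ and
\[
[A,D]=-\tfrac12[A,[A,B]],\qquad [B,D]=-\tfrac12[B,[B,A]].
\]
Both right-hand sides commute with $K$, so the Jacobi identity gives the second claim.
\end{proof}

\begin{example}
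The Hamiltonian $H_1=iK_1$ is the self-dual $U(1)$-invariant clock chain of \cite{VOF}. For $N=2$ one has $q_x=h_x/2$, $\phi_x=0$ and $H_1=\frac i2\sum_xh_xh_{x+1}$. This is the XX chain, up to an on-site change of basis.
\end{example}

\subsection{Symmetric Hamiltonians and the order of the anomaly}
Fix two finite range Hamiltonians $A',B'$ on the environment. They need not obey any relation. We write $C'$ for the one that corresponds to $C$.

\begin{defn}
A Hamiltonian $H$ on $\Lambda$ is symmetric if $[H,A+A']=[H,B+B']=0$. A state $\varphi$ is a gapped ground state of $H$ if there is $\gamma>0$ such that
\begin{equation}\label{gap}
\varphi(O^*[H,O])\geq\gamma\big(\varphi(O^*O)-|\varphi(O)|^2\big)\qquad\mbox{for all local } O.
\end{equation}
\end{defn}

Condition (\ref{gap}) says that, in the GNS representation of $\varphi$, the ground vector is unique and lies below a gap. It covers unique gapped ground states, and also the pure ground states of a gapped phase with broken symmetry.

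\begin{defn}[See \cite{LPS}]\label{deforder}
Consider $m$ copies of the chain with the total charges $\sum_cA^{(c)}$ and $\sum_cB^{(c)}$. The order of the anomaly is the least $m\geq1$ for which some symmetric finite range Hamiltonian has a unique gapped ground state. It is infinite if there is no such $m$.
\end{defn}

A stack of $m$ copies is a special case of our setting: $\Lambda=\Z\times\{1,\dots,m\}$, and the last $m-1$ copies form the environment.

\section{Rigidity and the absence of symmetric couplings}
The purpose of this Section is to show that the longest terms of a symmetric Hamiltonian are forced to repeat along the whole chain. This prevents them from acting on the environment.

\subsection{Monomials}
A {\it monomial} is a finite product $P=\prod_j\tau_j^{a_j}\sigma_j^{b_j}$, possibly multiplied by a phase. Up to phases, the monomials form an orthonormal basis of $\cA$. Define $s_x=s_x(P)\in\Z/N\Z$ by $h_xP=\omega^{s_x}Ph_x$. Explicitly,
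\begin{equation}\label{synd}
s_{2j}=-b_j,\qquad s_{2j+1}=a_{j+1}-a_j,\qquad\mbox{so that}\quad \sum_{x\ \mathrm{odd}}s_x=0 .
\end{equation}
The sequence $(s_x)$ has finite support and determines $P$ up to a phase.

For non-scalar $P$, let $l$ and $r$ be the least and the greatest $x$ with $s_x\neq0$. We call $[l,r]$ the {\it hull} of $P$, and $r-l$ its {\it length}. By (\ref{synd}), $P$ is supported in $[l/2,r/2]$, and its length is at most $2\diam(\operatorname{supp}P)+2$. The sum rule in (\ref{synd}) shows that no monomial has length one.

Multiplication by $h_x^k$ changes only two entries of the sequence:
\begin{equation}\label{move}
s_{x-1}\mapsto s_{x-1}+k,\qquad s_{x+1}\mapsto s_{x+1}-k .
\end{equation}
Moreover,
\begin{equation}\label{comm}
[q_x,P]=\sum_{k=1}^{N-1}c_k\big(1-\omega^{-ks_x}\big)h_x^kP .
\end{equation}

For a finite range formal sum $H=\sum_X\Phi_X$, define the linear map
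\[
W=W_H:\cA_0\to\cE,\qquad W(O)=\sum_X\tr_\Z(O\Phi_X).
\]
If $P$ is a monomial, only the sets $X\supset\operatorname{supp}P$ contribute to $W(P)$. Hence $W$ vanishes on all long enough monomials, and $W(P)$ is supported within distance $R$ of any site of $\operatorname{supp}P$. Expanding each $\Phi_X$ in monomials gives
\begin{equation}\label{expand}
H=\sum_{P\ \mathrm{non\mbox{-}scalar}}P\otimes W(P^*)+H',\qquad H'=\sum_X\tr_\Z\Phi_X ,
\end{equation}
where one monomial is chosen in each class modulo phases.

\begin{lem}\label{lemW}
The map $W_H$ depends only on the action of $H$. It vanishes if and only if $H$ commutes with $\cA$. If $H$ is symmetric, then
\begin{equation}\label{inter}
W([C,O])=[C',W(O)]\qquad\mbox{for } O\in\cA_0 \mbox{ and } C=A,B.
\end{equation}
\end{lem}
\begin{proof}
For $O_1,O_2\in\cA$, cyclicity of the partial trace gives
\[
W([O_1,O_2])=\tr_\Z\big(O_2[H,O_1]\big).
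\]
Commutators span $\cA_0$, and the first two claims follow. Similarly, the map attached to the formal sum $[C+C',H]$ is $O\mapsto[C',W(O)]-W([C,O])$. This gives (\ref{inter}).
\end{proof}

\subsection{The longest terms}
The following lemma will be used twice, with two different target spaces.

\begin{lem}\label{lemkey}
Let $W$ be a linear map from $\cA_0$ to a vector space, such that $W(O)=0$ implies $W([A,O])=W([B,O])=0$. Assume that $W$ vanishes on all monomials of length greater than $d$. Let $P$ be a monomial of length $d$, with hull $[l,r]$.

(a) If $d$ is even, then $W(P)=0$.

(b) If $d$ is odd, put $P^+=h_{l+1}^{-s_l}h_rP$. Then
\[
W(P)=\lambda\,W(P^+),\qquad \lambda=-\frac{c_{-s_l}\,(1-\omega^{s_ls_{l+1}})}{c_{-1}\,(1-\omega^{s_r})} .
\]
If $\lambda\neq0$, the hull of $P^+$ is $[l+1,r+1]$.
\end{lem}
\begin{proof}
Put $O=h_rP$, and let $C$ be the charge that contains $q_r$. By (\ref{move}), the hull of $O$ is $[r-1,r+1]$ if $d=0$, and $[l,r+1]$ if $d\geq2$. In both cases $W(O)=0$, so that $W([C,O])=0$.

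By (\ref{comm}), $[C,O]$ is a combination of the monomials $h_x^kO$ with $x\equiv r\bmod 2$ and $s_x(O)\neq0$. Such a monomial contributes only if its length is at most $d$. For this, the move (\ref{move}) must cancel the entry of $O$ at one end of its hull. There are two ways to do so.

The first is $x=r$, $k\equiv-1$. It gives back $P$, with the nonzero coefficient $c_{-1}(1-\omega^{s_r})$. If $d=0$ this is the only way, since $r$ is then the only index of its parity in the hull of $O$.

The second, for $d\geq2$, is $x=l+1$, $k\equiv-s_l$. It requires $l+1\equiv r\bmod2$, that is, $d$ odd. Then $d\geq3$ and $s_{l+1}(O)=s_{l+1}$. The resulting term is $P^+$, with coefficient $c_{-s_l}(1-\omega^{s_ls_{l+1}})$.

This proves (a) and the formula in (b). If $\lambda\neq0$, then $s_{l+1}\neq0$. The entries of $P^+$ at $l$, $l+1$ and $r+1$ are $0$, $s_{l+1}$ and $-1$, which gives its hull.
\end{proof}

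\begin{thm}\label{thmdec}
Every symmetric finite range Hamiltonian has the form $H=H_0+H'$, where $H_0$ acts only on the chain and commutes with $A,B$, while $H'$ acts only on the environment and commutes with $A',B'$.
\end{thm}
\begin{proof}
Let $\overline W:\cA_0\to\cE/\C$ be $W_H$ modulo scalars. By (\ref{inter}), it satisfies the first hypothesis of Lemma \ref{lemkey}. Suppose that $\overline W\neq0$. Choose a monomial $P$ of maximal length $d$ with $\overline W(P)\neq0$, and let $[l,r]$ be its hull.

By Lemma \ref{lemkey}, $d$ is odd, and part (b) can be applied again and again. For each $t\geq0$ it yields a monomial $P_t$ with hull $[l+t,r+t]$ and a scalar $\lambda_t$ such that
\[
W(P)-\lambda_tW(P_t)\in\C .
\]
For large $t$, the operators $W(P)$ and $W(P_t)$ have disjoint supports. Hence $W(P)$ is a scalar, which is a contradiction.

So $W$ takes scalar values, and the first sum in (\ref{expand}) is a Hamiltonian $H_0$ on the chain. Now (\ref{inter}) reads $W([C,O])=0$, which means $[H_0,C]=0$. Subtracting this from $[H,C+C']=0$ gives $[H',C']=0$.
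\end{proof}

\section{The commuting hierarchy and the classification}
By Theorem \ref{thmdec}, it remains to describe the formal sums on the chain that commute with $A$ and $B$. Their coefficients are allowed to be unbounded in this Section, because those of $D$ are.

\subsection{Words}
A {\it word} is a product $h_x^{k_x}h_{x+1}^{k_{x+1}}\cdots h_y^{k_y}$ with $k_x,k_y\not\equiv0$. Its {\it width} is $y-x+1$. It is a monomial with hull $[x-1,y+1]$, so its length exceeds its width by one. By (\ref{move}), distinct words are linearly independent.

Conversely, let $P$ be a non-scalar monomial with hull $[l,r]$ and $\sum_{x\ \mathrm{even}}s_x=0$. Use (\ref{move}) to cancel the entries at $l,l+1,\dots,r-2$ in turn. The two remaining entries then vanish by the two sum rules. Hence $P$ is a word up to a phase. We put
\[
M_{x,n}=h_xh_{x+1}\cdots h_{x+2n-1}.
\]

\begin{prop}\label{proptop}
Let $K\neq0$ be a finite range formal sum on the chain that commutes with $A$ and $B$. Then $K$ is a sum of words, and their greatest width is an even number $2n$. For every $x\in\Z$, the coefficient of $M_{x,n}$ in $K$ is nonzero.
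\end{prop}
\begin{proof}
Take $W=W_{K^*}$, so that $W(P)$ is the complex conjugate of the coefficient of $P$ in $K$. By (\ref{inter}), $W([C,O])=0$ for all $O$. Each $O$ lies in a finite dimensional space stable under $[C,\cdot\,]$, so
\begin{equation}\label{Winv}
W(e^{itC}Oe^{-itC})=W(O).
\end{equation}
For $C=A$ and $t=2\pi/N$, formula (\ref{expq}) shows that this conjugation multiplies a monomial by $\omega^{\sum_jb_j}$. Thus only words occur in $K$.

Choose a word $P$ of maximal width with $W(P)\neq0$. By Lemma \ref{lemkey}(a), its width is an even number $2n$. Up to a phase, $P^+$ is obtained from $P$ by deleting the first letter and appending the next letter on the right with exponent one. After $2n$ applications of Lemma \ref{lemkey}(b), we find $W(M_{x,n})\neq0$ for some $x$.

For $P=M_{x,n}$ one has $s_l=s_{l+1}=1$. Then $\lambda\neq0$, and $P^+$ is proportional to $M_{x+1,n}$. So $W(M_{x,n})$ and $W(M_{x+1,n})$ vanish together, for every $x$.
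\end{proof}

\subsection{The hierarchy}
Define $K_{n+1}=[D,K_n]$ and $H_n=iK_n$ for $n\geq1$. The $K_n$ are anti-Hermitian, and they commute with $A,B$ by Proposition \ref{propboost}.

\begin{prop}\label{propspan}
The greatest width in $K_n$ is $2n$, and the coefficient of $M_{x,n}$ in $K_n$ is
\[
\kappa_n=(-2)^{n-1}(n-1)!\,c_1\qquad\mbox{for all } x.
\]
The sums of words of width at most $2n$ that commute with $A$ and $B$ form a vector space with basis $K_1,\dots,K_n$.
\end{prop}
\begin{proof}
The coefficient of $h_xh_{x+1}$ in $g_x$ is $c_1^2(1-\omega^{-1})=c_1$, which settles $n=1$. Assume the first claim for $n$. Two words commute unless they overlap or are adjacent. So the widths in $[D,K_n]$ are at most $2n+2$, and the word $M_{x,n+1}$ arises only from
\[
c_1[h_xh_{x+1},M_{x+2,n}]=M_{x,n+1},\qquad c_1[h_{x+2n}h_{x+2n+1},M_{x,n}]=-M_{x,n+1}.
\]
Its coefficient is therefore
\begin{equation}\label{kappa}
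\big(x+\tfrac12\big)\kappa_n-\big(x+2n+\tfrac12\big)\kappa_n=-2n\,\kappa_n .
\end{equation}
This proves the first claim and the independence of the $K_n$.

Now let $K$ have widths at most $2n$ and commute with $A,B$. Subtract the multiple of $K_n$ that cancels the coefficient of $M_{0,n}$. By Proposition \ref{proptop}, the remainder is zero or has widths at most $2n-2$. Induction on $n$ finishes the proof.
\end{proof}

Let $\rho$ be the Kramers--Wannier map $h_x\mapsto h_{x+1}$, acting on sums of words. Its square is the translation by one site.

\begin{prop}\label{propcomm}
For all $m,n\geq1$, one has $\rho(K_n)=K_n$ and $[K_m,K_n]=0$.
\end{prop}
\begin{proof}
On $\rho$-invariant finite range sums of words, define $\langle K,K'\rangle$ as $L^{-1}\tr(K^*K')$, computed on a ring of $L$ sites with $L$ large compared with the widths. This does not depend on $L$. It is a positive definite form, and it is real on anti-Hermitian elements. By cyclicity of the trace, $[K_1,\cdot\,]$ is skew for this form.

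We first show by induction that $\rho(K_n)=K_n$ and $[K_1,K_n]=0$. This is clear for $n=1$. Let $n\geq2$, and assume it for all smaller indices. From the definition of $D$ one gets $\rho(D)=D-K_1$. Hence
\[
\rho(K_n)=[D-K_1,K_{n-1}]=K_n .
\]
The sum $F=[K_1,K_n]$ commutes with $A,B$ and has widths at most $2n+2$. As in (\ref{kappa}), the coefficient of $M_{x,n+1}$ in $F$ is $\kappa_n-\kappa_n=0$. By Propositions \ref{proptop} and \ref{propspan}, $F$ is a combination of $K_1,\dots,K_n$. On the other hand,
\[
\langle K_m,F\rangle=-\langle[K_1,K_m],K_n\rangle .
\]
This vanishes for $m<n$ by the induction hypothesis. For $m=n$ it says that the real number $\langle K_n,F\rangle$ equals its opposite. Thus $F$ is orthogonal to $K_1,\dots,K_n$, and $F=0$.

Finally, the identity $[K_{m+1},K_n]=[D,[K_m,K_n]]-[K_m,K_{n+1}]$ gives $[K_m,K_n]=0$ for all $n$, by induction on $m$.
\end{proof}

In particular, the coefficients of each $H_n$ are bounded. Theorem \ref{thmdec} and the last two propositions now give the first main result.

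\begin{thm}\label{thmclass}
Let $N\geq2$, and let the environment and its charges $A',B'$ be arbitrary. A finite range Hamiltonian is symmetric if and only if it has the form (\ref{main}), where $H'$ is a finite range Hamiltonian on the environment that commutes with $A'$ and $B'$. The real numbers $t_n$ are unique. The $H_n$ are translation invariant, self-dual and mutually commuting.
\end{thm}

\begin{example}\label{excopies}
For $m$ copies of the chain, the theorem can be applied to each copy in turn. The symmetric finite range Hamiltonians are exactly the finite sums $\sum_{c,n}t_{c,n}H_n^{(c)}$ with real coefficients.
\end{example}

\section{The order of the anomaly}
A symmetric Hamiltonian commutes with the charges of the chain alone, by Theorem \ref{thmdec}. One can therefore twist the chain and leave the environment untouched. For a local unitary $U$, put
\[
e(U)=\big\|U^*[H,U]+U[H,U^*]\big\| .
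\]

\begin{lem}\label{lemweyl}
Let $U,V$ be local unitaries with $UV=\omega VU$. If (\ref{gap}) holds, then
\[
\gamma\leq 8\,|1-\omega|^{-2}\max\big(e(U),e(V)\big).
\]
\end{lem}
\begin{proof}
Let $\Omega$ be the GNS vector of $\varphi$, and put $\epsilon^2=\max(e(U),e(V))/2\gamma$. Adding (\ref{gap}) for $U$ and for $U^*$ gives
\[
\|U\Omega-\varphi(U)\Omega\|^2=1-|\varphi(U)|^2\leq\epsilon^2,
\]
and the same holds for $V$. So $UV\Omega$ and $VU\Omega$ both lie within $2\epsilon$ of $\varphi(U)\varphi(V)\Omega$. Their distance is $|1-\omega|$, whence $|1-\omega|\leq4\epsilon$.
\end{proof}

Let $\ell\geq1$. Let $f$ be the function equal to $1$ on $[0,\ell]$, equal to $0$ outside $(-\ell,2\ell)$, and affine on the two remaining intervals. Define the local unitaries
\[
U_\ell=\exp\Big(\frac{2\pi i}N\sum_jf(j)\,q_{2j}\Big),\qquad
V_\ell=\sigma_\ell\exp\Big(\frac{2\pi i}N\sum_{j=0}^{\ell-1}\frac j\ell\,q_{2j+1}\Big).
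\]
By (\ref{expq}), $U_\ell$ acts on the sites $0,\dots,\ell$ as $\prod_j\tau_j^{-1}$, up to a phase. This product commutes with the exponential in $V_\ell$, and $\tau_\ell^{-1}\sigma_\ell\tau_\ell=\omega\sigma_\ell$. Therefore
\begin{equation}\label{weyl}
U_\ell V_\ell=\omega\,V_\ell U_\ell .
\end{equation}

Next, (\ref{expq}) shows that $\prod_{j=\ell}^{L-1}e^{2\pi iq_{2j+1}/N}$ is proportional to $\sigma_\ell\sigma_L^{-1}$. For large $L$, the factor $\sigma_L^{-1}$ commutes with any given local operator. Consequently each of $U_\ell,V_\ell$ conjugates local operators in the same way as an expression
\begin{equation}\label{twist}
\exp\Big(\frac{2\pi i}N\sum_{x\equiv p\bmod 2}f_x\,q_x\Big),\qquad 0\leq f_x\leq1,\quad |f_{x+2}-f_x|\leq\frac1\ell ,
\end{equation}
in which $f_{x+2}=f_x$ outside a window of $3\ell$ consecutive indices of parity $p$. For $U_\ell$ one has $p=0$. For $V_\ell$ one has $p=1$, and $f_x$ rises from $0$ to $1$.

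We are now in a position to prove the second main result.

\begin{thm}\label{thmgap}
Let $N\geq2$, and let the environment and its charges $A',B'$ be arbitrary. No symmetric finite range Hamiltonian has a gapped ground state. In particular, the anomaly of the Onsager symmetry of the clock chain has infinite order, and this remains true after adding any ancillas.
\end{thm}
\begin{proof}
Write $H=H_0+H'$ as in Theorem \ref{thmdec}. The part $H'$ commutes with $U_\ell$ and $V_\ell$. Let $U$ be one of these two unitaries, and let $C$ be the charge of parity $p$ in (\ref{twist}).

Write $H_0=\sum_j\Psi_j$, where the $\Psi_j$ are uniformly bounded and supported within a fixed distance of $j$. Replace each $\Psi_j$ by the average of $e^{itC}\Psi_je^{-itC}$ over $t\in[0,2\pi]$. By (\ref{Winv}) this does not change $H_0$. The supports grow by at most one site on each side, and now $[C,\Psi_j]=0$.

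The $q_x$ of parity $p$ commute with each other. So we may subtract a constant from $f_x$ without changing the action of (\ref{twist}) on $\Psi_j$. This gives
\[
U^{\pm1}\Psi_jU^{\mp1}=e^{\pm iY_j}\Psi_je^{\mp iY_j},
\]
where $Y_j$ is Hermitian with $\|Y_j\|=O(1/\ell)$, and $Y_j=0$ for all but $O(\ell)$ values of $j$. For Hermitian $Y$, Taylor's formula gives
\begin{equation}\label{taylor}
\big\|e^{iY}\Psi e^{-iY}+e^{-iY}\Psi e^{iY}-2\Psi\big\|\leq4\|Y\|^2\|\Psi\| .
\end{equation}
Summing over $j$, we get $e(U)=O(1/\ell)$. By (\ref{weyl}) and Lemma \ref{lemweyl}, no $\gamma>0$ can satisfy (\ref{gap}).

For the last statement, take as environment $m-1$ further copies of the chain together with the ancillas.
\end{proof}

\begin{rem}
The same conclusion holds on finite rings. Take $m$ rings of $L$ sites, and a Hamiltonian that commutes with the total charges, with terms of range at most $R$ and norm at most $J$. For $L$ large compared with $R$, it lifts to an $L$-periodic symmetric Hamiltonian on $m$ chains, so Example \ref{excopies} applies. The proof above, with $\ell=\lfloor L/10\rfloor$, then shows that its two lowest eigenvalues, counted with multiplicity, differ by $O(1/L)$. The constant depends only on $N,m,R,J$.
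\end{rem}

\begin{rem}\label{remstate}
Take two copies of the chain with $N=2$, and the product state defined by
\[
\tau_j^{(1)}\tau_j^{(2)}=-1,\qquad \sigma_j^{(1)}\sigma_j^{(2)}=(-1)^j .
\]
It is annihilated by every $q_x^{(1)}+q_x^{(2)}$, and hence is invariant under the symmetry. Nevertheless no symmetric Hamiltonian has it as a gapped ground state. So an invariant product state does not guarantee a symmetric gapped Hamiltonian. This shows how Theorem \ref{thmgap} can coexist with the torsion results of \cite{KS,Liu}.
\end{rem}

\section{The special case $N=2$}
For qubits, the finite range assumption can be dropped. In this Section $N=2$, the charges $A',B'$ still have finite range, and $H=\sum_X\Phi_X$ has Hermitian terms with
\begin{equation}\label{decay}
\sup_{u\in\Lambda}\ \sum_{X\ni u}|X|\,(1+\diam X)\,\|\Phi_X\|<\infty .
\end{equation}
On a stack of chains, this includes two-body interactions decaying as $r^{-\alpha}$ with $\alpha>2$.

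Under (\ref{decay}), the actions of $H$ and of $\sum_X[C+C',\Phi_X]$ on local operators converge in norm, and $H$ is called symmetric if the latter action vanishes for $C=A,B$. The series $W(O)$ converges in the norm closure of $\cE$, and so does $[C',W(O)]$, computed term by term. Lemma \ref{lemW} holds with the same proof. Moreover,
\begin{equation}\label{small}
\|W(P)\|\leq\sum_{X\supset\operatorname{supp}P}\|\Phi_X\|\ \longrightarrow\ 0
\end{equation}
uniformly as the length of the monomial $P$ tends to infinity.

The first step below adapts to spins, and to decaying interactions, the separation of Majorana fermions used in \cite{CPS,LPS}.

\begin{thm}\label{thmlong}
Let $N=2$, and let $H$ be symmetric and satisfy (\ref{decay}). There are real numbers $t_n$ with $\sum_nn|t_n|<\infty$ such that
\[
H-\sum_{n\geq1}t_n\sum_xiM_{x,n}
\]
commutes with all operators of the chain. Moreover, $H$ has no gapped ground state.
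\end{thm}
\begin{proof}
For a monomial $P$, put $\nu_x=\sum_{y\geq x}s_y\in\Z/2\Z$ and $S(P)=\{x:\nu_x=1\}$. The sequence $\nu$ vanishes far to the right and is constant far to the left. One has $s_x=\nu_x+\nu_{x+1}$. Multiplication by $h_x$ flips $\nu_x$ and $\nu_{x+1}$. When $s_x=1$, this is the same as exchanging them. For the charge $C$ of parity $p$,
\begin{equation}\label{ising}
[C,P]=\sum_{x\equiv p,\ s_x=1}h_xP .
\end{equation}
Call $P$ {\it pure} if $S(P)$ is finite and all its elements have the same parity. In that case $|S(P)|$ is even, by (\ref{synd}).\vspace{1mm}

First, we show that $W(P)=0$ unless $P$ is pure. Put $w(t)=W(e^{itC}Pe^{-itC})$. By (\ref{inter}), $w'(t)=i[C',w(t)]$. Since commutators are traceless, $\tr(w(t)^*w(t))$ does not depend on $t$.

At $t=\pi/2$, the conjugation multiplies $P$ by $ih_x$ for each $x\equiv p$ with $s_x=1$. So it sends $P$ to a monomial, obtained by exchanging $\nu_x$ and $\nu_{x+1}$ for all $x\equiv p$. Apply this for $A$ and then for $B$. The even subsequence of $\nu$ moves two steps to the right, and the odd subsequence moves two steps to the left.

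If $P$ is not pure, both subsequences are non-constant. The lengths of the iterates of $P$ then tend to infinity. By (\ref{small}), $\tr(W(P)^*W(P))=0$, and hence $W(P)=0$.\vspace{1mm}

Secondly, we treat the pure monomials. Let $P$ be pure, let $x\in S(P)$, and let $C$ be the charge with the parity of $x$. The monomial $O=h_xP$ is not pure, so $W([C,O])=0$ by (\ref{inter}).

If $|S(P)|\geq4$, the only pure term in the expansion (\ref{ising}) of $[C,O]$ is $P$. Hence $W(P)=0$. If $|S(P)|=2$, we may take $P=M_{x,n}$, for which $S(P)=\{x,x+2n\}$. Then $[C,O]=M_{x,n}-M_{x+1,n}$, so $W(M_{x,n})$ does not depend on $x$. Letting $x\to\infty$ and using (\ref{decay}), we see that it commutes with every local operator of the environment. It is therefore a scalar.

The operator $iM_{0,n}$ is Hermitian and unitary, with support $\{0,\dots,n\}$. Thus $t_n=W(iM_{0,n})$ is real, and by (\ref{small})
\[
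\sum_nn|t_n|\leq\sum_{X\ni0}|X|\,\diam X\,\|\Phi_X\|<\infty .
\]
The formal sum $\sum_nt_n\sum_xiM_{x,n}$ has the same map $W$ as $H$. The first assertion now follows from Lemma \ref{lemW}.\vspace{1mm}

Finally, let $U$ be $U_\ell$ or $V_\ell$, with parity $p$ in (\ref{twist}). Group the terms as
\[
\Psi_{x,n}=i(M_{x,n}+M_{x+1,n}),\qquad x\equiv p .
\]
By (\ref{ising}), $\Psi_{x,n}$ commutes with $q_x+q_{x+2n}$ and with all other $q_y$ of parity $p$. So $U$ acts on it as $e^{iY}$, with
\[
Y=\pi(f_{x+2n}-f_x)\,q_{x+2n},\qquad \|Y\|\leq\tfrac\pi2\min(1,n/\ell).
\]
For fixed $n$, this $Y$ is nonzero for $O(\ell+n)$ values of $x$. By (\ref{taylor}), $e(U)$ is at most a constant times
\[
\sum_n|t_n|\,(\ell+n)\min(1,n/\ell)^2\ \leq\ 2\sum_nn|t_n|\min(1,n/\ell).
\]
This tends to zero as $\ell\to\infty$, by dominated convergence. Lemma \ref{lemweyl} and (\ref{weyl}) exclude a gapped ground state.
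\end{proof}

\begin{rem}
Two fermionic chains are gapped in \cite{LPS} by a bilinear that takes one fermion from each chain. When each chain is bosonized separately, this term carries two Jordan--Wigner strings and is not local. Theorem \ref{thmlong} shows that no interaction obeying (\ref{decay}) can replace it.
\end{rem}

\section{Perspectives}
Three questions are left open by the results above.\vspace{1mm}

{\it Invariant states:} For $N=2$, two copies have an invariant product state. For $N\geq3$, we do not know whether some number of copies has an invariant short range entangled state. If none does, the order would also be infinite for the definition based on states.\vspace{1mm}

{\it Decaying interactions for $N\geq3$:} The proof of Theorem \ref{thmlong} uses an element of the symmetry group that permutes the monomials and stretches them. We have no substitute for it when $N\geq3$. It seems likely that Theorem \ref{thmdec} still holds under (\ref{decay}), but the classification should then involve quasi-local charges.\vspace{1mm}

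{\it Other realizations:} The XXZ chain at roots of unity carries Onsager charges that are in general only quasi-local \cite{Miao}. Lemma \ref{lemkey} does not apply to them, and it would be interesting to know whether they also forbid symmetric couplings between chains.

\end{document}
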